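\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\algo}[1]{\textsc{#1}}
\newcommand{\pmin}{p_{\mathrm{min}}}
\newcommand{\pavg}{p_{\mathrm{avg}}}
\newcommand{\best}{\mathrm{best}}
\newcommand{\minprob}{\textnormal{min-prob}}
\newcommand{\avgprob}{\textnormal{avg-prob}}

\title{A Short Analysis of Clustering in Uncertain Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an uncertain graph, each edge is present independently with a given
probability. Ceccarello, Fantozzi, Pietracaprina, Pucci and Vandin gave
algorithms that split the $n$ nodes of such a graph into $k$ clusters, with
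the goal of maximizing the minimum or the average probability that a node is
connected to its center. Their guarantees are $\Omega(\mathrm{OPT}^2)$ and
$\Omega((\mathrm{OPT}/\log n)^3)$, respectively. We give short,
self-contained proofs of both. The triangle inequality behind the first
follows from one conditioning step, with no induction and no correlation
inequality. The second needs neither the triangle inequality nor a charging
scheme: a direct count and one integral prove it, and remove the logarithm.
The same arguments cover paths of limited length and sampled probabilities.
We also show that the printed pseudocode for the average objective needs a
small correction, without which its guarantee is false.
\end{abstract}

\section{Introduction}

Networks built from noisy measurements often come with a confidence value
for each link. They are modeled by an \emph{uncertain graph}
$\mathcal G=(V,E,p)$, where $p:E\to(0,1]$. A random \emph{possible world} of
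$\mathcal G$ is obtained by keeping each edge $e$ independently with
probability $p(e)$. Ceccarello et al.~\cite{CFPPV} proposed to cluster the
nodes around $k$ centers so that a node is likely to be connected to its
center in this world. The likelihood can be measured at the worst node (the
MCP problem) or on average (the ACP problem). Their main result is a pair of
approximation guarantees, one for each problem \cite[Theorems 3 and
4]{CFPPV}. This paper gives a simpler proof of that result. All theorem
numbers and comments on pseudocode refer to the arXiv version
of~\cite{CFPPV}.

\subsection{Related work}

The analysis in~\cite{CFPPV} starts from a multiplicative triangle
inequality for connection probabilities, proved by convexity and induction
on the uncertain edges. This inequality also follows from Harris's
correlation inequality~\cite{Harris}, whose usual proof is a similar
induction. The MCP guarantee is then obtained as in the metric $k$-center
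problem~\cite{Gonzalez,HS}. The ACP guarantee takes more work. A lemma on
harmonic sums locates a good probability threshold. The triangle inequality
is then combined with the charging argument of Charikar et al.~\cite{CKMN},
which builds a permutation of the optimal clusters by an induction with two
cases. A final case analysis compares the good threshold with the one at
which the algorithm stops.

The closest later work is by Han~\cite{Han} and Han et al.~\cite{HanEtAl},
who obtain better bounds with different algorithms. In~\cite{Han}, the value
$\mathrm{OPT}^2$ for MCP is derived from the triangle inequality
of~\cite{CFPPV} and the farthest-first algorithm~\cite{Gonzalez}. The value
$(1-1/e)\mathrm{OPT}$ for ACP is derived from the submodularity of the
objective and the greedy theorem of Nemhauser, Wolsey and Fisher~\cite{NWF}.
We do not improve on these bounds, and we use none of these results.

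We do borrow three classical ideas. Conditioning on the set of nodes reached
from a given node is a standard device in percolation. Duminil-Copin and
Tassion~\cite{DT}, following Hammersley~\cite{Hammersley}, use it to avoid
the BK inequality. Here it replaces Harris's inequality, a use that may well
be folklore. The pigeonhole step for MCP is the usual one for
$k$-center~\cite{Gonzalez,HS}. Comparing the $i$-th greedy choice with the
$i$-th element of an optimal solution, at the price of a factor $2$, goes
back to Fisher, Nemhauser and Wolsey~\cite{FNW}.

\subsection{Our Contribution}

Let $\pmin$ and $\pavg$ be the optimal values of the two problems, let
$\gamma>0$ be the step parameter of the algorithms, and let
$H(n)=\sum_{i=1}^n 1/i$. We prove the following guarantees from the
definitions alone.
\begin{itemize}
\item Algorithm \algo{mcp} achieves $\pmin^2/(1+\gamma)$. The simplification
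lies in the triangle inequality, whose inductive proof is replaced by a
single estimate.
\item Algorithm \algo{acp} achieves $(\pavg/((1+\gamma)h))^3$ with
$h=\min\{2,H(n)\}$, where~\cite{CFPPV} has $h=H(n)$. The point is that the
algorithm only has to cover \emph{half} as many nodes as the optimal
clustering does at each threshold. This follows from the greedy choice
alone. Integrating over the thresholds more than repays the factor $2$. The
triangle inequality, the permutation, the charging scheme and the harmonic
lemma all drop out.
\end{itemize}
If one asks only for \emph{some} algorithm meeting the ACP bound, as
in~\cite{Han}, the integral drops out too, and one displayed inequality
suffices (end of Section~\ref{sec:acp}).

We analyze \algo{acp} in the form that the proof in~\cite{CFPPV} assumes.
This differs from the printed pseudocode in two places, both listed in
Section~\ref{sec:acp}.

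Section~\ref{sec:prelim} defines the problems and proves the triangle
inequality. Section~\ref{sec:algs} proves the two guarantees and their
versions for short paths. Section~\ref{sec:oracle} replaces exact
probabilities by samples. Section~\ref{sec:example} gives the counterexample
to the printed pseudocode, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}
\label{sec:prelim}

Let $\mathcal G$ be an undirected uncertain graph with $n$ nodes, and let
$1\le k<n$. We write $u\sim v$ for the event that $u$ and $v$ are connected
in a random possible world, and set $P(u,v)=\Pr(u\sim v)$. In particular,
$P(u,u)=1$. A \emph{$k$-clustering} $\mathcal C$ consists of a partition
$C_1,\dots,C_k$ of $V$ and centers $c_i\in C_i$. Its two objective values are
\[
\minprob(\mathcal C)=\min_i\min_{u\in C_i}P(c_i,u),
\qquad
\avgprob(\mathcal C)=\frac1n\sum_i\sum_{u\in C_i}P(c_i,u).
\]

\begin{definition}
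The MCP problem is to maximize $\minprob$ over all $k$-clusterings, and the
ACP problem is to maximize $\avgprob$. The maxima are denoted by $\pmin$ and
$\pavg$.
\end{definition}

The following is \cite[Theorem 1]{CFPPV}. We need it only for MCP.

\begin{theorem}\label{thm:triangle}
For all $u,v,z\in V$, we have $P(u,z)\ge P(u,v)P(v,z)$.
\end{theorem}

\begin{proof}
Let $B$ be the random set of nodes connected to $u$. If $v\sim z$, then
either $u\sim z$ or some path from $v$ to $z$ avoids $B$. For a fixed set
$W$, the event $B=W$ depends only on edges with an endpoint in $W$. It is
therefore independent of the event that some path from $v$ to $z$ avoids
$W$. The latter event has probability at most $P(v,z)$, and is impossible if
$v\in W$. Hence
\[
P(v,z)\le P(u,z)+\sum_{W\not\ni v}\Pr(B=W)\,P(v,z)
=P(u,z)+\bigl(1-P(u,v)\bigr)P(v,z).\qedhere
\]
\end{proof}

\section{Clustering algorithms}
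\label{sec:algs}

In this section the values $P(u,v)$ are supplied by an oracle. Both
algorithms try the \emph{guesses} $q=(1+\gamma)^{-j}$, $j=0,1,2,\dots$, and
make one call to a covering routine for each guess.

\subsection{Partial clustering}

Algorithm~\ref{alg:partial} is the routine \algo{min-partial}
of~\cite{CFPPV}, in the two settings in which it is used. Each setting has a
\emph{covering threshold} $t$ and a rule for selecting the next center,
given the set $V'$ of nodes not yet covered.
\begin{itemize}
\item For MCP, $t=q$ and the next center is any node of $V'$.
\item For ACP, $t=q^3$ and the next center is a node $v\in V$ that maximizes
the size of
\[
M_v=\{u\in V':P(v,u)\ge q\}.
\]
\end{itemize}

\begin{algorithm}[ht]
\caption{\algo{partial}$(q)$}\label{alg:partial}
$S\leftarrow\emptyset$; $V'\leftarrow V$\;
\While{$|S|<k$ and $V'\ne\emptyset$}{
  select the next center $c$ and add it to $S$\;
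  $V'\leftarrow V'\setminus\{u:P(c,u)\ge t\}$\;
}
pad $S$ with arbitrary nodes until $|S|=k$\;
assign each center to itself, and each other $u\notin V'$ to a $c\in S$
maximizing $P(c,u)$\;
\end{algorithm}

No center is selected twice: an earlier center $c$ lies outside $V'$ and has
$M_c=\emptyset$, whereas $v\in M_v$ for every $v\in V'$. The nodes outside
the final $V'$ are called \emph{covered}. Each is connected to its assigned
center with probability at least $t$. A \emph{completion} assigns the
remaining nodes arbitrarily. The routine never needs the value of a
probability below $t$.

\subsection{MCP clustering}

Algorithm \algo{mcp} tries the guesses in order and returns the first
clustering that covers every node.

\begin{theorem}\label{thm:mcp}
If $\pmin>0$, then \algo{mcp} returns a $k$-clustering $\mathcal C$ with
\[
\minprob(\mathcal C)\ge\frac{\pmin^2}{1+\gamma}.
\]
Its covering threshold never falls below this bound, and it makes at most
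$\lfloor2\log_{1+\gamma}(1/\pmin)\rfloor+1$ calls with $q<1$.
\end{theorem}

\begin{proof}
Suppose that the guess $q$ leaves a node uncovered. This node and the $k$
centers are $k+1$ nodes whose pairwise connection probabilities are below
$q$. Two of them, $x$ and $y$, lie in the same cluster of an optimal
clustering. If $o$ is its center, Theorem~\ref{thm:triangle} gives
\[
q>P(x,y)\ge P(x,o)P(o,y)\ge\pmin^2 .
\]
So every guess tried is at least $\pmin^2/(1+\gamma)$, which gives all three
claims.
\end{proof}

\subsection{ACP clustering}
\label{sec:acp}

The \emph{score} $\phi$ of a partial clustering is $1/n$ times the sum, over
the covered nodes, of the connection probability to the assigned center.
Every completion has $\avgprob$ at least $\phi$. Algorithm~\ref{alg:acp}
keeps the best score seen, and stops once the covering threshold is below it.

\begin{algorithm}[ht]
\caption{\algo{acp}}\label{alg:acp}
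$\mathcal C_\best\leftarrow$ \algo{partial}$(1)$;
$\phi_\best\leftarrow$ its score; $q\leftarrow1/(1+\gamma)$\;
\While{$q^3\ge\phi_\best$}{
  $\mathcal C\leftarrow$ \algo{partial}$(q)$; $\phi\leftarrow$ its score\;
  \lIf{$\phi\ge\phi_\best$}{$(\mathcal C_\best,\phi_\best)\leftarrow(\mathcal C,\phi)$}
  $q\leftarrow q/(1+\gamma)$\;
}
\Return a completion of $\mathcal C_\best$\;
\end{algorithm}

This corrects the pseudocode of~\cite{CFPPV} in two places. First, $q$ is
lowered in every iteration, as the text of~\cite{CFPPV} describes. The
printed loop keeps $q$ unchanged when $\phi\ge\phi_\best$, and can therefore
repeat one call forever. Second, the next center ranges over $V$, where the
printed routine allows only $V'$. The proof of \cite[Lemma 4]{CFPPV} already
requires this, since it treats the optimal centers as candidates.
Section~\ref{sec:example} shows that the guarantee fails otherwise.

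Fix an optimal clustering $(O_1,\dots,O_k;o_1,\dots,o_k)$ for ACP. Put
$p_u=P(o_i,u)$ for $u\in O_i$, and let $g(x)$ be the fraction of nodes with
$p_u\ge x$. Then $g$ is non-increasing, $g\le1$, and
$\int_0^1g(x)\,dx=\frac1n\sum_up_u=\pavg$.

\begin{lemma}\label{lem:half}
The call with guess $q$ covers at least $n\,g(q)/2$ nodes. Its score is
therefore at least $q^3g(q)/2$.
\end{lemma}

\begin{proof}
Let $m$ be the number of covered nodes, and let $U$ be the set of nodes with
$p_u\ge q$ that remain uncovered. Then $n\,g(q)\le m+|U|$, so it suffices to
show $|U|\le m$. If $U\ne\emptyset$, the routine performs all $k$ iterations.
In iteration $i$, the node $o_i$ is a candidate and
$M_{o_i}\supseteq U\cap O_i$. The selected center $c$ covers all of $M_c$,
hence at least $|U\cap O_i|$ new nodes. Summing over $i$ gives $m\ge|U|$.
\end{proof}

\begin{theorem}\label{thm:acp}
Let $h=\min\{2,H(n)\}$. Algorithm \algo{acp} returns a $k$-clustering
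$\mathcal C$ with
\[
\avgprob(\mathcal C)\ge\beta:=\left(\frac{\pavg}{(1+\gamma)h}\right)^3 .
\]
Its covering threshold never falls below $\beta$, and it makes at most
$\lfloor\log_{1+\gamma}(h/\pavg)\rfloor+1$ calls with $q<1$.
\end{theorem}

\begin{proof}
We show that $\Phi:=\max\{\phi_\best,q^3\}\ge\beta$ whenever the loop
condition is tested. This suffices. A test that succeeds gives
$q^3\ge\beta$, which also bounds the number of calls, and the test that
fails gives $\phi_\best\ge\beta$.

Every $y=(1+\gamma)^{-j}$ with $j\ge1$ satisfies $y^3g(y)\le2\Phi$. This is
clear if $y\le q$. If $y>q$, then $y$ has been tried and
Lemma~\ref{lem:half} applies. Each $x\in(0,1]$ lies in $[y,(1+\gamma)y]$ for
such a $y$, so $x^3g(x)\le\tau^3$, where $\tau=(1+\gamma)(2\Phi)^{1/3}$. Thus
\[
\pavg=\int_0^1g(x)\,dx
\le\tau+\int_\tau^\infty\frac{\tau^3}{x^3}\,dx
=\frac{3\tau}{2}<2(1+\gamma)\Phi^{1/3}.
\]
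This gives $\Phi\ge\beta$ when $h=2$. Otherwise $n\le3$, and
$\phi_\best\ge1/n\ge H(n)^{-3}\ge\beta$, because a center contributes $1/n$
to the score.
\end{proof}

The counts in Theorems~\ref{thm:mcp} and~\ref{thm:acp} leave out the initial
call with $q=1$, as does the proof of \cite[Theorem 4]{CFPPV}. That call can
be deleted, and the counts then bound the total number of calls. For
\algo{mcp} the proof is unchanged. For \algo{acp} one starts with
$\phi_\best=0$; the first test has $\Phi=(1+\gamma)^{-3}\ge\beta$, and the
proof applies to all later tests.

If the algorithm may be changed, the comparison in Lemma~\ref{lem:half} is
the entire proof. Take the greedy algorithm used in~\cite{Han}: start from
$f_0=0$, and for $i=1,\dots,k$ choose $c_i$ so that
$f_i(u)=\max\{f_{i-1}(u),P(c_i,u)\}$ has the largest sum over $u$. Repeating
a center gains nothing, so the $c_i$ can be taken distinct. Since $o_i$ is a
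candidate,
\[
\sum_{u\in V}\bigl(f_i(u)-f_{i-1}(u)\bigr)
\ge\sum_{u\in O_i}\bigl(p_u-f_{i-1}(u)\bigr)
\ge\sum_{u\in O_i}\bigl(p_u-f_k(u)\bigr).
\]
Summing over $i$ gives $2\sum_uf_k(u)\ge n\,\pavg$. Assigning each node to
its best center thus achieves $\pavg/2$, which exceeds $\beta$ because
$h\ge3/2$. This is the factor-$2$ argument of~\cite{FNW}, written out for
the present objective.

\subsection{Limiting the path length}

Let $P_d(u,v)$ be the probability that $u$ and $v$ are joined by a path of
at most $d$ edges. Define $\minprob_d$, $\avgprob_d$, $\pmin(d)$ and
$\pavg(d)$ with $P_d$ in place of $P$. The next statement contains
\cite[Theorems 5 and 6]{CFPPV}, where $d'=\lfloor d/3\rfloor$. It also
allows $d'=d$.

\begin{theorem}\label{thm:depth}
Let $0\le d'\le d$ be integers.
\begin{enumerate}
\item If \algo{mcp} uses $P_d$, then Theorem~\ref{thm:mcp} holds with
$\minprob_d$ and $\pmin(\lfloor d/2\rfloor)$.
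\item If \algo{acp} uses $P_{d'}$ to define the sets $M_v$ and $P_d$
everywhere else, then Theorem~\ref{thm:acp} holds with $\avgprob_d$ and
$\pavg(d')$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the proof of Theorem~\ref{thm:triangle}, let $B$ be the set of nodes
within distance $a$ of $u$, and consider only paths from $v$ to $z$ with at
most $b$ edges. If such a path meets $B$, then $z$ is within distance $a+b$
of $u$. The event $B=W$ still depends only on edges with an endpoint in $W$,
since a breadth-first search that finds $B=W$ inspects no others. The same
estimate gives $P_{a+b}(u,z)\ge P_a(u,v)P_b(v,z)$. Using it with
$a=b=\lfloor d/2\rfloor$ in the proof of Theorem~\ref{thm:mcp} yields part~1.

For part~2, define $p_u$ and $g$ from $P_{d'}$ and a clustering that is
optimal for $\avgprob_{d'}$. Since $P_d\ge P_{d'}$, a selected center $c$
still covers $M_c$. The proofs of Lemma~\ref{lem:half} and
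Theorem~\ref{thm:acp} then apply unchanged.
\end{proof}

\section{Implementing the oracle}
\label{sec:oracle}

Fix $\varepsilon\in(0,1)$. Let $L$ be an integer at least as large as the
bound on the number of calls in Theorem~\ref{thm:mcp} or
Theorem~\ref{thm:acp}, as appropriate. As in~\cite{CFPPV}, it is computed
from a lower bound on the optimum. A call with covering threshold $t$ draws
\[
r=\left\lceil\frac{12}{t\varepsilon^2}\ln(2n^3L)\right\rceil
\]
independent possible worlds. Let $\tilde P(u,v)$ be the fraction of them in
which $u\sim v$. The call uses $\hat P=\tilde P/(1-\varepsilon/2)$ in place
of $P$, which reproduces the threshold tests of \cite[Section 4.1]{CFPPV}.
We also compute the score from $\hat P$, a detail left unspecified there.
The next statement gives the guarantees of \cite[Theorems 7 and 8]{CFPPV}.

\begin{theorem}\label{thm:sample}
For each of the two sampled algorithms, with probability at least $1-1/n$,
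the conclusions of Theorem~\ref{thm:mcp} or Theorem~\ref{thm:acp} hold with
the bound on the objective multiplied by $1-\varepsilon$.
\end{theorem}

\begin{proof}
Bernstein's inequality (see~\cite{BLM}) states that a binomial variable $X$
with mean $\mu$ satisfies
$\Pr(|X-\mu|\ge\lambda)\le2\exp(-\lambda^2/(2\mu+2\lambda/3))$ for
$\lambda>0$. For a fixed pair of nodes and a fixed guess, it shows that
\[
|\tilde P-P|\le\frac\varepsilon2\max\{P,t\}
\]
fails with probability at most $2e^{-\varepsilon^2rt/12}\le1/(n^3L)$. There
are fewer than $n^2/2$ pairs of distinct nodes. So, with probability at
least $1-1/n$, the inequality holds for all pairs and for the first
$L+1\le2L$ guesses. In that case,
\[
\text{(a)}\quad P\ge t\ \Longrightarrow\ \hat P\ge P,
\qquad\qquad
\text{(b)}\quad \hat P\ge t\ \Longrightarrow\ P\ge(1-\varepsilon)\hat P .
\]
Part (a) is immediate. If $\hat P\ge t$, then $\max\{P,t\}\le\hat P$ by (a),
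so $P\ge\tilde P-\frac\varepsilon2\hat P=(1-\varepsilon)\hat P$.

By (a), a failed guess of \algo{mcp} still yields $k+1$ nodes with pairwise
$P<q$. Also by (a), the inclusion $M_{o_i}\supseteq U\cap O_i$ in
Lemma~\ref{lem:half} still holds. The earlier proofs therefore give the same
bounds on the guesses and on $\phi_\best$. By (b), passing from $\hat P$ to
$P$ loses at most a factor $1-\varepsilon$ at each covered node.
\end{proof}

\section{Restricting the candidate centers}
\label{sec:example}

This section is not used in the proofs above. It shows that the second
correction in Section~\ref{sec:acp} cannot be omitted.

\begin{proposition}
Suppose that the ACP rule maximizes $|M_v|$ only over $v\in V'$. For every
$k\ge4$ there is an uncertain graph with $n=k^2+4k$ and
$\pavg\ge k^{-1/4}/2$ on which, for every $q\in(0,1]$, every completion of
\algo{partial}$(q)$ has $\avgprob$ below $6/k$.
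\end{proposition}

For fixed $\gamma$ and large $k$, the value $6/k$ is smaller than
$(\pavg/((1+\gamma)H(n)))^3$, which is $\Omega(k^{-3/4}/\log^3k)$.

\begin{proof}
Let $s=k^{-1/4}$. Start with a \emph{core}, a tree on $k+2$ nodes whose
edges have probability $1$. Add $k$ stars, each with a middle node joined to
$k$ \emph{tips} by edges of probability $s$. Join each middle node to a core
node by an edge of probability $s^3$, and call the resulting tree $T$.
Finally, add $k-1$ isolated edges of probability $1$. Taking the middle
nodes as centers shows that $\pavg\ge sk^2/n\ge s/2$.

We claim that the first center lies in $T$, and that afterwards every
uncovered $v\in T$ has $M_v=\{v\}$. The first part holds because a core node
has $|M_v|\ge k+2>2$. If $q\le s^3$, this center covers $T$, since any two
nodes of $T$ have $P\ge s^8\ge q^3$. If $q>s^3$, a star node has
$|M_v|\le k+1$, so the first center lies in the core and covers it. There
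are then three cases.
\begin{itemize}
\item If $q\le s^2$, it covers all of $T$, since $s^4\ge q^3$.
\item If $s^2<q\le s$, it covers the middle nodes, and any two tips have
$P\le s^2<q$.
\item If $q>s$, no star node has $P\ge q$ with any other node.
\end{itemize}
This proves the claim. An uncovered isolated edge offers $|M_v|=2$, so the
other $k-1$ centers go to the isolated edges, one to each.

Thus $T$ contains exactly one center. The $4k$ nodes that are not tips, and
the tips of the star containing that center (if any), contribute at most
$5k$ to $n\cdot\avgprob$. Each other tip contributes at most $s^4=1/k$.
Hence $\avgprob\le6k/n<6/k$.
\end{proof}

\section{Conclusions}
\label{sec:concl}

The MCP guarantee of~\cite{CFPPV} follows from one conditioning step and the
pigeonhole principle. The ACP guarantee follows from one count and one
integral, and holds without its logarithmic factor. The second argument uses
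only that $P$ takes values in $[0,1]$ and that $P(u,u)=1$. It therefore
applies unchanged to directed graphs and to arbitrarily correlated edges.
Independence of the edges enters the analysis only through the triangle
inequality.

\end{document}
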